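\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathscr V}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Short proofs for $n$-point Virasoro algebras]
{Short proofs for $n$-point Virasoro algebras and their modules of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox, Guo, Lu and Zhao classified the centerless $n$-point Virasoro algebras
up to isomorphism, using a reconstruction theorem of Skryabin. We prove their
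theorem directly, by substituting $1$, $t$ and $t^2$ into the equation that
defines a homomorphism. The same computation gives the automorphisms and the
derivations. We also give short self-contained proofs of their other two
principal results: the description of the universal central extension, and
the irreducibility criterion for modules of densities.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field is $\C$, and $\N$ and $\Z_+$ denote the positive
and the nonnegative integers. We write $\p=d/dt$ and $f'=\p(f)$.

The Witt algebra consists of the rational vector fields on the Riemann sphere
that are regular away from two points. Allowing more points gives the genus
zero algebras of Krichever--Novikov type. Fix $n\in\N$ and
$a=(a_1,\dots,a_n)\in\C^n$ with distinct entries, and put
\[
S_a=\{\infty,a_1,\dots,a_n\},\qquad
R_a=\C[t,(t-a_1)^{-1},\dots,(t-a_n)^{-1}],\qquad \W_a=\Der(R_a).
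\]
Thus $R_a$ is the ring of rational functions with no poles outside $S_a$.
Cox, Guo, Lu and Zhao \cite{CGLZ} proved that every isomorphism
$\W_a\to\W_b$ comes from a M\"obius transformation carrying $S_b$ onto $S_a$.
They also found the universal central extension of $\W_a$, which they named
the $(n+1)$-point Virasoro algebra, and decided which modules of densities
are irreducible. Our main purpose is a simple proof of the first result. We
prove the other two in full as well.

The essential point in the isomorphism theorem is to recover the product of
$R_a$ from the bracket of $\W_a$. In \cite{CGLZ} this is quoted from Skryabin
\cite{Sk1}. The general theorems of Grabowski \cite{Gr} and Siebert \cite{Si}
achieve it by recognizing the points of a variety among the subalgebras of
its Lie algebra of vector fields. The recent work of Buzaglo and Ingalls
\cite{BI} on endomorphisms builds on those theorems. Closest to our argument
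is the work of Plaza Mart\'{\i}n and Tejero Prieto \cite[Section 2]{PT}, which
contains formula \eqref{pullback} below for the Witt algebra. They integrate
a differential equation for each basis vector and then determine the
constants of integration. Our argument needs neither subalgebras nor
integration: it consists of three substitutions and one subtraction.

For the second cohomology, Skryabin \cite{Sk2} has a theorem over general
commutative rings. The direct proof in \cite{CGLZ} starts from the known
cohomology of the Witt algebra and solves recurrences with binomial
coefficients. Schlichenmaier \cite[Theorems 5.24 and 5.26]{Sch2} shows that
each class is bounded for an almost-grading, and then applies his
classification of bounded cocycles \cite{Sch1}. The proof below uses two
short inductions and does not assume the case of the Witt algebra. Several of
the works just cited apply far beyond genus zero. Our arguments use the
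global coordinate $t$ and are not meant to replace them in that generality.

The plan is as follows. Section 2 records what we need about partial
fractions. Section 3 proves the isomorphism theorem and deduces the
automorphism groups and the derivations. Section 4 treats central extensions,
and Section 5 treats modules of densities. These last three sections are
independent of one another. Beyond elementary algebra we quote only Klein's
list of the finite M\"obius groups, and only to name the groups in
Corollary~\ref{aut}.

\section{Elementary properties of $\W_a$}

Put $x_i=t-a_i$. A derivation of $R_a$ is determined by its value at $t$, so
$\W_a=R_a\p$. When convenient we identify $f\p$ with $f$. The bracket is then
\[
[f,g]=fg'-f'g,\qquad\text{and in particular}\qquad
[x_i^r,x_i^k]=(k-r)x_i^{r+k-1}.
\]

\begin{lemma}\label{pf}
\begin{enumerate}
\item[(a).] The functions $t^k$ and $x_i^{-l}$, where $k\in\Z_+$, $l\in\N$
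and $1\le i\le n$, form a basis of $R_a$.
\item[(b).] The space $\p(R_a)$ is spanned by the $t^k$ and the $x_i^{-l}$
with $l\ge2$. Hence
$R_a=\p(R_a)\oplus\C x_1^{-1}\oplus\dots\oplus\C x_n^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the partial fraction decomposition. Differentiating this basis
gives (b).
\end{proof}

\section{Isomorphisms, automorphisms and derivations of $\W_a$}

All the results of this section come from the next lemma.

\begin{lemma}\label{key}
Let $K$ be a commutative associative algebra with $1$, and let
$D\in\Der(K)$. Let $\varphi:R_a\to K$ be a linear map with $\varphi(1)=1$ and
\begin{equation}\label{hom}
\varphi(fg'-f'g)=\varphi(f)\,D\varphi(g)-\varphi(g)\,D\varphi(f),
\qquad\forall\,f,g\in R_a.
\end{equation}
Then $u=\varphi(t)$ satisfies $Du=1$, and $\varphi(f)=f(u)$ for all
$f\in R_a$.
\end{lemma}

\begin{proof}
Taking $f=1$ in \eqref{hom} gives $D\varphi(g)=\varphi(g')$, and in
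particular $Du=1$. Taking $f=t$ now gives
\begin{equation}\label{ft}
\varphi(tg')=u\varphi(g'),\qquad\forall\,g\in R_a,
\end{equation}
and in particular $\varphi(t^2)=u^2$. Replace $g$ by $tg$ in \eqref{ft} and
apply \eqref{ft} again on the right. Then take $f=t^2$ in \eqref{hom}. The
two results are
\begin{align*}
\varphi(t^2g')+\varphi(tg)&=u^2\varphi(g')+u\varphi(g),\\
\varphi(t^2g')-2\varphi(tg)&=u^2\varphi(g')-2u\varphi(g).
\end{align*}
Subtracting, we get $\varphi(tg)=u\varphi(g)$. Hence
$\varphi(qg)=q(u)\varphi(g)$ for every polynomial $q$.

Write $f\in R_a$ as $p/q$, with $p\in\C[t]$ and $q$ a product of powers of
the $x_i$. Then $q(u)\varphi(1/q)=1$ and $q(u)\varphi(f)=p(u)$. So $q(u)$ is
invertible and $\varphi(f)=f(u)$.
\end{proof}

We can now prove the isomorphism theorem of \cite[Section 3]{CGLZ}.

\begin{theorem}\label{iso}
Let $a\in\C^n$ and $b\in\C^m$ each have distinct entries. The Lie algebra
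isomorphisms $\W_a\to\W_b$ are exactly the maps
\begin{equation}\label{pullback}
\psi_u(f\p)=\frac{f(u)}{u'}\,\p,
\end{equation}
where $u$ is a M\"obius transformation with $u(S_b)=S_a$. In particular, if
$\psi:\W_a\to\W_b$ is an isomorphism, then $m=n$ and, after renumbering the
points, one of the following holds for some $c\in\C^*$ and all $k\in\Z$.
\begin{enumerate}
\item[(a).] For all $i$ we have $a_i-a_1=c(b_i-b_1)$ and
\[
\psi((t-a_i)^k\p)=c^{k-1}(t-b_i)^k\p.
\]
\item[(b).] We have $\psi((t-a_1)^k\p)=-c^{k-1}(t-b_1)^{2-k}\p$. For all
$i>1$ we have $(a_i-a_1)(b_i-b_1)=c$ and
\[
\psi((t-a_i)^k\p)=-\frac{(a_1-a_i)^k(t-b_i)^k}{c\,(t-b_1)^{k-2}}\,\p.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ be an isomorphism and put $D=\psi(\p)$. Since $D\neq0$, every
rational vector field is a unique $\C(t)$-multiple of $D$. So we can define
$\varphi:R_a\to\C(t)$ by
\[
\psi(f\p)=\varphi(f)D.
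\]
Then $\varphi(1)=1$, and \eqref{hom} says precisely that $\psi$ preserves
brackets. By Lemma~\ref{key} there is $u\in\C(t)$ with $D=(1/u')\p$ and
$\varphi(f)=f(u)$. This is \eqref{pullback}.

Let $B$ be the ring $\varphi(R_a)$. Since $\psi$ is onto, $B=u'R_b$. Hence
each of the rings $B$ and $R_b$ is stable under multiplication by the other.
Both contain $1$, so $B=R_b$. In particular $t=v(u)$ for some $v\in R_a$, so
$u$ has degree one and is a M\"obius transformation. The poles of the members
of $B$ form the set $u^{-1}(S_a)$, and those of the members of $R_b$ form
$S_b$. Thus $u(S_b)=S_a$ and $m=n$.

Conversely, for any such $u$ the map $f\mapsto f(u)$ is an algebra
isomorphism $R_a\to R_b$. The isomorphism it induces on derivations is
$\psi_u$. It remains to write out \eqref{pullback}.

\smallskip
\textbf{Case 1.} $u(\infty)=\infty$. Number the $b_i$ so that $u(b_i)=a_i$.
Then $u'$ is a constant $c$, and $u-a_i=c(t-b_i)$ for all $i$. This gives (a).

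\smallskip
\textbf{Case 2.} $u(\infty)\ne\infty$. Number the points so that
$u(\infty)=a_1$, $u(b_1)=\infty$ and $u(b_i)=a_i$ for $i>1$. Then for some
$c\in\C^*$,
\[
u-a_1=\frac{c}{t-b_1},\qquad
u-a_i=\frac{(a_1-a_i)(t-b_i)}{t-b_1}\quad(i>1),\qquad
\frac1{u'}=-\frac{(t-b_1)^2}{c}.
\]
The first equation at $t=b_i$ gives $(a_i-a_1)(b_i-b_1)=c$, and (b) follows.
\end{proof}

\begin{remark}
Ratios of vector fields, such as $\varphi(f)=\psi(f\p)/\psi(\p)$, are also
the starting point of \cite[Section 3]{BI}. Cancelling a common term between
two brackets, here $[t,tg]$ and $[t^2,g]$, is a device familiar from proofs
of simplicity such as \cite{J}.
\end{remark}

\begin{corollary}\label{aut}
The group $\Aut(\W_a)$ is isomorphic to the stabilizer of $S_a$ in
$\mathrm{PGL}_2(\C)$. The groups that occur for $n\ge2$ are exactly the
finite subgroups of $\mathrm{PGL}_2(\C)$. By \cite{Kl} these are, up to
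isomorphism, the cyclic groups $C_N$, the dihedral groups $D_N$, and $A_4$,
$S_4$, $A_5$.
\end{corollary}

\begin{proof}
We have $\psi_u\psi_v=\psi_{v\circ u}$, and $\psi_u$ determines $u$ because
$\psi_u(t\p)=u\psi_u(\p)$. So $u\mapsto\psi_{u^{-1}}$ is the required
isomorphism. For $n\ge2$ the stabilizer is finite, since a M\"obius
transformation is determined by its values at three points.

Conversely, let $G\subset\mathrm{PGL}_2(\C)$ be finite. Choose a finite
$G$-stable set $T\ni\infty$ with $|T|\ge|G|+3$. Choose a countable field
$F\subset\C$ over which all elements of $G$ and $T$ are defined, and
$\xi\in\C$ transcendental over $F$. Then $G$ stabilizes $S_a=T\cup G\xi$. Any
$u$ stabilizing this set sends at least three points of $T$ into $T$, so it
is defined over $F$. Therefore $u(\xi)\notin T$, that is, $u(\xi)=g(\xi)$ for
some $g\in G$. As $\xi$ is transcendental, $u=g$.
\end{proof}

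\begin{corollary}
Every derivation of $\W_a$ is inner.
\end{corollary}

\begin{proof}
Let $\delta$ be a derivation of $\W_a$, viewed as a linear map on $R_a$, and
put $p=\delta(1)$. Let $K=R_a[\varepsilon]/(\varepsilon^2)$, with
$\p\varepsilon=0$. The map $f\p\mapsto(f+\varepsilon\delta(f))\p$ preserves
brackets. It equals $f\p\mapsto\varphi(f)D$, where
\[
D=(1+\varepsilon p)\p,\qquad \varphi(f)=f+\varepsilon(\delta(f)-pf).
\]
Apply Lemma~\ref{key} and write $u=t+\varepsilon h$ with $h\in R_a$. Then
$Du=1$ gives $p=-h'$, and $\varphi(f)=f(u)$ gives $\delta(f)-pf=hf'$. Hence
$\delta(f)=[h,f]$.
\end{proof}

\section{The universal central extension of $\W_a$}

For $1\le i\le n$ consider the Gelfand--Fuks form \cite{GF} at $a_i$,
\[
\gamma_i(f,g)=\Res_{a_i}(f'''g)=\Res_{a_i}(f'g'').
\]
The two expressions agree because derivatives have zero residue.

\begin{lemma}
Each $\gamma_i$ is a $2$-cocycle on $\W_a$.
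\end{lemma}

\begin{proof}
It is skew-symmetric because $f'g''+g'f''=(f'g')'$. Moreover
$\gamma_i([f,g],h)$ is the residue of $(fg''-f''g)h''$, and the cyclic sum of
this expression is zero.
\end{proof}

Expanding in powers of $x_i$ shows that $\gamma_i$ is the cocycle called
$\varphi_i$ in \cite[Section 4]{CGLZ}. Indeed, up to skew-symmetry its only
nonzero values on the basis of Lemma~\ref{pf} are among
\begin{align*}
\gamma_i(t^{k+1},x_i^{1-l})&=\binom{k+1}{l+1}a_i^{k-l}(l^3-l)
&&(k\ge l\ge2),\\
\gamma_i(x_i^{-k},x_j^{-l})&=
\frac{(-1)^{k+1}(k+l+1)!}{(k-1)!\,(l-1)!\,(a_i-a_j)^{k+l+2}}
&&(k,l\in\N,\ j\ne i).
\end{align*}
These formulas are not needed in what follows.

\begin{theorem}\label{h2}
Let $\omega$ be a $2$-cocycle on $\W_a$ with values in a trivial module $Z$.
There are a unique linear map $\lambda:\W_a\to Z$ and unique
$z_1,\dots,z_n\in Z$ such that
\begin{equation}\label{dec}
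\omega(f,g)=\lambda([f,g])+\sum_{i=1}^n\gamma_i(f,g)z_i,
\qquad\forall\,f,g\in R_a.
\end{equation}
In particular the classes of $\gamma_1,\dots,\gamma_n$ form a basis of
$H^2(\W_a,\C)$.
\end{theorem}

\begin{proof}
On the pairs $(1,g)$, $(x_i,x_i^{-1})$ and $(x_i^3,x_i^{-1})$, equation
\eqref{dec} reads
\begin{gather*}
\omega(1,g)=\lambda(g'),\qquad
\omega(x_i,x_i^{-1})=-2\lambda(x_i^{-1}),\\
\omega(x_i^3,x_i^{-1})=-4\lambda(x_i)+6z_i.
\end{gather*}
The first condition defines $\lambda$ on $\p(R_a)$, without ambiguity because
$\omega(1,1)=0$. By Lemma~\ref{pf}(b) the second completes the definition of
$\lambda$. The third then determines $z_i$. So these conditions have exactly
one solution. After subtracting the right side of \eqref{dec}, we may assume
that $\omega$ vanishes on all these pairs, and we must show that $\omega=0$.

Let $P=\{p\in R_a\mid\omega(p,R_a)=0\}$, so that $1\in P$. The cocycle
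identity gives
\begin{equation}\label{inv}
\omega([p,f],g)+\omega(f,[p,g])=0,\qquad\forall\,p\in P,\ f,g\in R_a.
\end{equation}

\smallskip
\textbf{Step 1.} $\C[t]\subseteq P$.

Let $d\ge1$, and suppose that $P$ contains all polynomials of degree less
than $d$. By \eqref{inv} with $p=1$ we have
$\omega(t^d,g')=-d\,\omega(t^{d-1},g)=0$ for all $g$. By Lemma~\ref{pf}(b) it
remains to consider $\omega(t^d,x_i^{-1})$, which equals
$\omega(x_i^d,x_i^{-1})$ because $t^d-x_i^d\in P$. For $d=1,3$ this is zero
by assumption. For any other $d$ we have $x_i\in P$, and \eqref{inv} with
$p=x_i$ gives $(d-3)\,\omega(x_i^d,x_i^{-1})=0$. Thus $t^d\in P$.

\smallskip
\textbf{Step 2.} $\omega=0$.

If not, then by Step 1 we have $\omega(x_i^{-k},x_j^{-l})\neq0$ for some
$k,l\in\N$ and some $i,j$, possibly equal. Take such a pair with $k+l$
minimal. By the Chinese Remainder Theorem there is a polynomial $p$ with
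$p\equiv x_s\pmod{x_s^2}$ for all $s$. Then
\[
[p,x_i^{-k}]\in-(k+1)x_i^{-k}+\Span\{x_i^r\mid r>-k\},
\]
and similarly for $x_j^{-l}$. By Step 1 and minimality, \eqref{inv} reduces
to
\[
(k+l+2)\,\omega(x_i^{-k},x_j^{-l})=0,
\]
a contradiction.
\end{proof}

\begin{corollary}
The universal central extension of $\W_a$ is
$\widetilde{\W}_a=\W_a\oplus\C c_1\oplus\dots\oplus\C c_n$, where the $c_i$
are central and the bracket of $f,g\in\W_a$ is
$[f,g]+\sum_i\gamma_i(f,g)c_i$.
\end{corollary}

\begin{proof}
Let $E\to\W_a$ be a central extension with kernel $Z$. Choose a linear
section $s$, and let $\omega$ be the cocycle
$\omega(f,g)=[s(f),s(g)]-s([f,g])$. A linear map $\widetilde{\W}_a\to E$ over
$\W_a$ has the form $f\mapsto s(f)+\lambda(f)$, $c_i\mapsto z_i$, with
$\lambda(f),z_i\in Z$. It preserves brackets if and only if \eqref{dec}
holds. So there is exactly one such homomorphism.
\end{proof}

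\begin{remark}
Normalizing a cocycle and then comparing weights is the usual method for the
Witt algebra \cite[Lecture 1]{KR}. The proof in \cite{CGLZ} also treats
polynomials before pairs of distinct poles. The savings here come from
normalizing against $\p$, and from the single field $p\p$ of Step 2, which
acts to leading order as the grading operator $x_i\p$ at all the points $a_i$
at once.
\end{remark}

\section{Irreducibility of the modules of densities}

Let $\alpha\in\C^n$ and $\beta\in\C$. Define operators on $R_a$ by
\[
\nabla=\p+\sum_{i=1}^n\frac{\alpha_i}{x_i},\qquad
\rho(f)=f\nabla+\beta f'\quad(f\in R_a).
\]
From $\nabla(fg)=f'g+f\nabla g$ we get
\[
[\rho(f),\rho(g)]=(fg'-f'g)\nabla+\beta(fg''-f''g)=\rho([f,g]).
\]
The resulting $\W_a$-module is the module of densities $V(\alpha,\beta)$. In
the notation of \cite{CGLZ}, our $g$ and $\nabla g$ are $gz$ and $\p(gz)$.
When $\alpha\in\Z^n$ we put $w=\prod_ix_i^{-\alpha_i}$, so that
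$\nabla(wg)=wg'$.

\begin{lemma}\label{nabla}
\begin{enumerate}
\item[(a).] If $U\neq0$ is a $\nabla$-stable subspace of $R_a$, then
$R_aU=R_a$.
\item[(b).] The kernel of $\nabla$ is $\C w$ if $\alpha\in\Z^n$, and is zero
otherwise.
\item[(c).] $\dim(R_a/\nabla R_a)=n-1+\dim\ker\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). The ideal $R_aU$ is stable under $\nabla$, hence under $\p$. It contains
a nonzero polynomial, and so, by differentiation, a nonzero constant.

(b). If $g\ne0$ and $\nabla g=0$, then $-\alpha_i=\Res_{a_i}(g'/g)\in\Z$ for
all $i$. For $\alpha\in\Z^n$, use $\nabla(wg)=wg'$.

(c). For an integer $m>\sum_i|\alpha_i|$, define subspaces by means of the
basis of Lemma~\ref{pf}:
\begin{align*}
F_m&=\Span\{t^k,\,x_i^{-l}\mid k\le m,\ l\le m\},\\
G_m&=\Span\{t^k,\,x_i^{-l}\mid k\le m-1,\ l\le m+1\}.
\end{align*}
Then $\nabla F_m\subseteq G_m$ and $\dim G_m-\dim F_m=n-1$. If $g\notin F_m$,
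then $g$ has a pole of order $k>m$ at some $a_i$ or at $\infty$. There
$\nabla g$ has a pole of order $k+1$ or $k-1$ respectively, because the
leading coefficient is multiplied by $\alpha_i-k\neq0$ or by
$k+\sum_i\alpha_i\ne0$. So $\nabla g\notin G_m$.

It follows that $\ker\nabla\subseteq F_m$ and
$G_m\cap\nabla R_a=\nabla F_m$. The image of $G_m$ in $R_a/\nabla R_a$
therefore has dimension $n-1+\dim\ker\nabla$. The spaces $G_m$ increase and
exhaust $R_a$, which proves (c).
\end{proof}

\begin{theorem}
\begin{enumerate}
\item[(a).] The module $V(\alpha,\beta)$ is reducible exactly in the
following cases: $\beta=0$ and $\alpha\in\Z^n$; $\beta=1$ and $n\ge2$;
$\beta=1$, $n=1$ and $\alpha\in\Z$.
\item[(b).] If $\alpha\in\Z^n$, the only nonzero proper submodule of
$V(\alpha,0)$ is $\C w$.
\item[(c).] The space $\nabla R_a$ is the smallest nonzero submodule of
$V(\alpha,1)$, and so is irreducible. The quotient has trivial action. Its
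dimension is $n-1$ if $\alpha\notin\Z^n$. If $\alpha\in\Z^n$, its dimension
is $n$, and $\nabla R_a=w\,\p(R_a)$, with $\p(R_a)$ as in
Lemma~\ref{pf}(b).
\item[(d).] If $\alpha\notin\Z^n$, the submodule $\nabla R_a$ of
$V(\alpha,1)$ is isomorphic to $V(\alpha,0)$.
\item[(e).] For $n=1$ and $\alpha\notin\Z$, the modules $V(\alpha,0)$ and
$V(\alpha,1)$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M\ne0$ be a submodule. It is stable under $\nabla=\rho(1)$.

\smallskip
\textbf{Case 1.} $\beta\neq1$. Expanding gives
$\rho(tf)\rho(1)-\rho(f)\rho(t)=-f\nabla-\beta^2f'$, so
\begin{equation}\label{op}
\rho(tf)\rho(1)-\rho(f)\rho(t)+\beta\rho(f)=(\beta-1)f\nabla.
\end{equation}
Hence $R_a\nabla M\subseteq M$. If $\nabla M\ne0$, then $M=R_a$ by
Lemma~\ref{nabla}(a). Otherwise $\alpha\in\Z^n$ and $M=\C w$ by
Lemma~\ref{nabla}(b). Since $\rho(f)w=\beta f'w$, this line is a submodule if
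and only if $\beta=0$. This proves (b), and (a) for $\beta\ne1$.

\smallskip
\textbf{Case 2.} $\beta=1$. Now $\rho(f)g=\nabla(fg)$. So $\nabla R_a$ is a
nonzero submodule with trivial quotient action, and
$M\supseteq\nabla(R_aM)=\nabla R_a$ by Lemma~\ref{nabla}(a). Parts (b) and
(c) of that lemma, with $\nabla(wg)=wg'$, give the rest of (c) and (a).

\smallskip
Finally, $\nabla:V(\alpha,0)\to V(\alpha,1)$ is a homomorphism, since
applying $\nabla$ and acting by $f$, in either order, sends $g$ to
$\nabla(f\nabla g)$. If $\alpha\notin\Z^n$ it is injective, and if also $n=1$
it is surjective. This proves (d) and (e).
\end{proof}

\begin{remark}
The division into cases and the idea of \eqref{op} are taken from
\cite[Section 5]{CGLZ}. The main change is Lemma~\ref{nabla}(c), which
replaces the analysis of the equation $\nabla g=1$ made there. It also gives
the dimension $n-1$, which is left undetermined in a remark of that section.
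This number is classical in the cohomology of rank one local systems on a
punctured sphere; see \cite[Section 2]{DM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BI} L. Buzaglo and C. Ingalls, \emph{Lie subalgebras of vector
fields on curves}, arXiv:2606.21748 (2026).

\bibitem{CGLZ} B. Cox, X. Guo, R. Lu and K. Zhao, \emph{$N$-point Virasoro
algebras and their modules of densities}, Commun. Contemp. Math. \textbf{16}
(2014), 1350047; arXiv:1308.6815.

\bibitem{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric
functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63}
(1986), 5--89.

\bibitem{GF} I. M. Gelfand and D. B. Fuks, \emph{Cohomologies of the Lie
algebra of vector fields on the circle}, Funct. Anal. Appl. \textbf{2}
(1968), 342--343.

\bibitem{Gr} J. Grabowski, \emph{Isomorphisms and ideals of the Lie algebras
of vector fields}, Invent. Math. \textbf{50} (1978), 13--33.

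\bibitem{J} D. A. Jordan, \emph{On the ideals of a Lie algebra of
derivations}, J. London Math. Soc. (2) \textbf{33} (1986), 33--39.

\bibitem{KR} V. G. Kac and A. K. Raina, \emph{Bombay lectures on highest
weight representations of infinite-dimensional Lie algebras}, World
Scientific, 1987.

\bibitem{Kl} F. Klein, \emph{Lectures on the icosahedron and the solution of
equations of the fifth degree}, Dover, 1956.

\bibitem{PT} F. J. Plaza Mart\'{\i}n and C. Tejero Prieto, \emph{Lie
subalgebras of differential operators in one variable}, arXiv:1905.00463
(2019).

\bibitem{Sch1} M. Schlichenmaier, \emph{Local cocycles and central extensions
for multipoint algebras of Krichever--Novikov type}, J. Reine Angew. Math.
\textbf{559} (2003), 53--94.

\bibitem{Sch2} M. Schlichenmaier, \emph{$N$-point Virasoro algebras are
multi-point Krichever--Novikov type algebras}, arXiv:1505.00736 (2015).

\bibitem{Si} T. Siebert, \emph{Lie algebras of derivations and affine
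algebraic geometry over fields of characteristic $0$}, Math. Ann.
\textbf{305} (1996), 271--286.

\bibitem{Sk1} S. M. Skryabin, \emph{Regular Lie rings of derivations},
Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1988), no.~3, 59--62.

\bibitem{Sk2} S. Skryabin, \emph{Degree one cohomology for the Lie algebras
of derivations}, Lobachevskii J. Math. \textbf{14} (2004), 69--107.

\end{thebibliography}
\end{document}
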